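\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rema}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proo}{{\flushleft\it Proof.}}{\hfill$\square$\vspace{2mm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Sd}{\mathfrak{S}_d}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Mor}[2]{{\bf Hom}_{#1}(C,#2)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}

\title{Elliptic curves on minuscule and adjoint varieties via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

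\begin{document}
\maketitle

\begin{abstract}
Let $C$ be an elliptic curve and let $X$ be a minuscule homogeneous space, an odd quadric, or an adjoint variety of Picard number one. We give a short proof, based on the residue theorem, of the result of Pasquier and Perrin that the degree $d$ morphisms from $C$ to $X$ form an irreducible scheme of the expected dimension above an explicit bound on $d$. The proof lowers four of their bounds and covers type $G_2$. We also show that two of their bounds have to be raised by one.
\end{abstract}

\section*{Introduction}

This paper is about the scheme $\Mor{d}{X}$ of morphisms of degree $d$ from a complex elliptic curve $C$ to a homogeneous space $X=G/P$ of Picard number one. Degrees are taken with respect to the ample generator of the Picard group, and $c_1(X)$ is the index of $X$. For $X$ minuscule, an odd quadric, or adjoint of type other than $A$ and $G_2$, B.~Pasquier and N.~Perrin \cite[Theorem 0.1]{PP} state that $\Mor{d}{X}$ is irreducible of dimension $c_1(X)d$ for $d\geq d(X)$. Tables 1 and 2 list these varieties, together with the adjoint variety of type $G_2$. They give the bound $d(X)$, quoted from the May 2011 version of \cite{PP}, and the bound $d_0(X)$ obtained here.

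\begin{theo}\label{main}
Let $C$ be a smooth elliptic curve and let $X$ be a variety of Table 1 or Table 2. If $d\geq d_0(X)$, then $\Mor{d}{X}$ is irreducible of dimension $c_1(X)d$.
\end{theo}

We have $d_0(X)\leq d(X)$ with two exceptions, the Cayley plane $\OP$ and $\G_Q(2,7)$, where $d_0(X)=d(X)+1$. In both cases \emph{the statement of \cite{PP} is false for $d=d(X)$}: the scheme $\Mor{3}{\OP}$ has dimension $38$ rather than $36$, and $\Mor{6}{\G_Q(2,7)}$ is reducible (Proposition \ref{small}). Theorem \ref{main} therefore contains that statement in every case where it holds.

$$\begin{array}{ccccccc}
\hline
X & V & Y & \dim X & c_1(X) & d(X) & d_0(X)\\
\hline
\p^n & \C^n & \p^{n-1} & n & n+1 & 2\ (n\textrm{ odd}) & 2\\
\G(k,n) & \C^k\otimes\C^{n-k} & \p^{k-1}\times\p^{n-k-1} & k(n-k) & n & n & n\\
\Q_n,\ n=3\textrm{ or }n\geq5 & \C^n & \Q_{n-2} & n & n & 3 & 3\\
\G_Q(n,2n),\ n\geq4 & \Lambda^2\C^n & \G(2,n) & n(n-1)/2 & 2n-2 & n-1 & n-1\\
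\OP=E_6/P_1 & \C^{16} & \G_Q(5,10) & 16 & 12 & 3 & 4\\
E_7/P_7 & \C^{27} & \OP & 27 & 18 & 8 & 6\\
\hline
\multicolumn{7}{c}{\textrm{Table 1. The minuscule spaces and the quadrics.}}
\end{array}$$

$$\begin{array}{ccccccc}
\hline
X & V & Y & \dim X & c_1(X) & d(X) & d_0(X)\\
\hline
\G_Q(2,7) & \C^2\otimes\C^3 & \p^1\times\Q_1 & 7 & 4 & 6 & 7\\
\G_Q(2,n),\ n\geq8 & \C^2\otimes\C^{n-4} & \p^1\times\Q_{n-6} & 2n-7 & n-3 & n-1 & n-1\\
G_2/P_2 & S^3\C^2 & \textrm{twisted cubic} & 5 & 3 & \textrm{none} & 6\\
F_4/P_1 & \C^{14} & \G_\omega(3,6) & 15 & 8 & 8 & 7\\
E_6/P_2 & \Lambda^3\C^6 & \G(3,6) & 21 & 11 & 9 & 9\\
E_7/P_1 & \C^{32} & \G_Q(6,12) & 33 & 17 & 11 & 9\\
E_8/P_8 & \C^{56} & E_7/P_7 & 57 & 29 & 15 & 10\\
\hline
\multicolumn{7}{c}{\textrm{Table 2. The adjoint varieties outside types $A$ and $C$.}}
\end{array}$$

Here $\G$, $\G_Q$ and $\G_\omega$ denote ordinary, orthogonal and symplectic Grassmann varieties (one connected component for $\G_Q(n,2n)$), and $\Q_n$ is a smooth quadric of dimension $n$. Roots are numbered as in \cite{bou}. The variety $Y\subset\p(V)$ parametrises the lines through a point of $X$; see \cite[Section 4]{LM} and Subsection \ref{cell}. The adjoint variety of type $C_n$ is $\p^{2n-1}$ and belongs to Table 1. The quadric $\Q_4$ is treated as $\G(2,4)$, with bound $4$ (see Remark \ref{q4}).

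\begin{rema}
(i) Before \cite{PP}, Grassmann varieties had been treated by A.~Brugui\`eres \cite{bruguieres}, quadrics by E.~Ballico \cite{ballico}, and $\G_Q(n,2n)$ by N.~Perrin \cite{perrin}. Y.~Holla \cite{holla} proves irreducibility for all $G/P$ and all genera in sufficiently large degree; his statement gives no numerical bound. None of these results is used below.

(ii) Describing maps to a flag variety by their poles and principal parts is an idea from the topology of mapping spaces, due to G.~Segal \cite{segal}, J.~Gravesen \cite{gravesen}, C.~Boyer, J.~Hurtubise, B.~Mann and R.~Milgram \cite{BHMM}, and J.~Hurtubise \cite{hurtubise}. Lemma \ref{secant} is a known property of Freudenthal's varieties (see \cite{KY}), which we reprove. Two general devices are shared with \cite{PP}: moving a curve by Kleiman's theorem, and discarding the loci whose dimension is less than the expected one.
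\end{rema}

The proof runs as follows. A general morphism $C\to X$ is a meromorphic function with values in the big cell of $X$. It has $d$ simple poles $p_1,\dots,p_d$, with residues $r_1,\dots,r_d$ in the cone over $Y$. In Section \ref{reduction} we show that the only constraints on these data are
$$\sum_i r_i=0\qquad\textrm{and}\qquad\sum_{i<j}[r_i,r_j]\,\zeta(p_i-p_j)=0,$$
where $\zeta$ is the Weierstrass function. The second equation is trivial for Table 1 and is a single scalar equation for Table 2. This description replaces the towers of affine bundles of \cite{PP}, the cohomology of the homogeneous bundles attached to them, and the Bott--Samelson argument for $\Q_3$. Section \ref{tools} contains three elementary results on such equations. Section \ref{irred} deduces Theorem \ref{main}, with one argument for each table. Section \ref{sect-small} gives the two counterexamples.

\section{Reduction to residues}\label{reduction}

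\subsection{The big cell}\label{cell}

We recall some standard facts and fix notation. Each variety in the tables is $G/P$, where $G$ is simple and $P$ is the maximal parabolic subgroup attached to a \emph{long} simple root $\alpha$ (for $\p^n$ take $G=SL_{n+1}$). The coefficient of $\alpha$ defines a grading $\fg=\bigoplus\fg_i$ of the Lie algebra, and $P$ has Lie algebra $\bigoplus_{i\geq0}\fg_i$. For Table 1 we have $\fg_i=0$ when $|i|>1$. For Table 2 we have $\fg_i=0$ when $|i|>2$, and $\dim\fg_{\pm2}=1$.

Let $L$ be the Levi subgroup with Lie algebra $\fg_0$. Put $V=\fg_{-1}$ and $N=\exp(V\oplus\fg_{-2})$. The group law of $N$ is
\begin{equation}\label{law}
\exp(v+z)\exp(v'+z')=\exp\big(v+v'+z+z'+\tfrac12[v,v']\big)\qquad(v,v'\in V,\ z,z'\in\fg_{-2}).
\end{equation}
Let $o\in X$ be the base point. The big cell $No\simeq N$ is the complement of the Schubert divisor $D$, whose class is the ample generator of the Picard group. The opposite parabolic subgroup $P^-=NL$ preserves $D$, and its orbit $D^\circ=P^-s_\alpha o$ is open and dense in $D$.

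Let $e\in V$ be a root vector for $-\alpha$. It is a highest weight vector of the irreducible $L$-module $V$. Its orbit $\Yh=\Ad(L)e$ is the cone, without its vertex, over the closed orbit $Y\subset\p(V)$. We set $m=\dim\Yh$. The tables show that
$$c_1(X)=m+1,\qquad\textrm{and that }\dim V=2m\textrm{ for Table 2}.$$
Since $\alpha$ is long, $(\ad r)^2\fg=\C r$ for all $r\in\Yh$. Comparing degrees gives
\begin{equation}\label{long}
(\ad r)^2\fg_0=(\ad r)^2\fg_2=0\qquad(r\in\Yh).
\end{equation}

For Table 2, choose $e_\pm\in\fg_{\pm2}$ such that $h=[e_+,e_-]$ acts on $\fg_i$ as multiplication by $i$. The formula $[v,v']=\omega(v,v')e_-$ defines a symplectic form $\omega$ on $V$.

\subsection{Simple poles}

\begin{lemm}\label{pole}
Let $v(t)\in V$ and $z(t)\in\fg_{-2}$ be holomorphic on a punctured disc, and set $f(t)=\exp(v(t)+z(t))o$. The following conditions are equivalent.

{\rm(i)} The map $f$ extends holomorphically to $t=0$, where it meets $D$ transversally at a point of $D^\circ$.

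{\rm(ii)} There exist $r\in\Yh$ and $v_0\in V$ such that
$$v(t)=\frac rt+v_0+O(t)\qquad\textrm{and}\qquad z(t)=\frac{[v_0,r]}{2t}+O(1).$$
\end{lemm}

\begin{proo}
The curve $\ell(t)=\exp(e/t)o$ extends by $\ell(0)=s_\alpha o$. Its closure is the Schubert line, so it meets $D$ transversally at $t=0$. Hence the map $P^-\times\C\to X$, $(g,t)\mapsto g\ell(t)$, is a submersion along $\{t=0\}$. It sends this divisor onto $D^\circ$, and it pulls $D$ back to this divisor with multiplicity one.

Assume (ii) and write $r=\Ad(l)e$ with $l\in L$. By (\ref{law}), the map $n(t)=\exp(v(t)+z(t))\exp(-r/t)$ is holomorphic at $0$. Since $f(t)=n(t)\,l\,\ell(t)$, condition (i) holds.

Assume (i). Lift $f$ through the submersion: $f(t)=n(t)l(t)\ell(\tau(t))$, where $n(t)\in N$, $l(t)\in L$ and $\tau(t)$ are holomorphic and $\tau$ has a simple zero at $0$. Then $f(t)=n(t)\exp(r(t)/t)o$, where $r(t)=\frac{t}{\tau(t)}\Ad(l(t))e$ is a holomorphic curve in $\Yh$. Write $n(t)=\exp(a(t)+b(t))$ with $a(t)\in V$ and $b(t)\in\fg_{-2}$. By (\ref{law}),
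$$v(t)=a(t)+\frac{r(t)}t,\qquad z(t)=b(t)+\frac{[a(t),r(t)]}{2t}.$$
Put $r=r(0)$ and $v_0=a(0)+r'(0)$. The vector $r'(0)$ lies in the tangent space $[\fg_0,r]$ of $\Yh$, so $[r'(0),r]=0$ by (\ref{long}). Thus $[a(0),r]=[v_0,r]$, which gives (ii).
\end{proo}

\subsection{The equations on the residues}

Write $C$ as a quotient of $\C$ by a lattice, and let $\zeta$ be the Weierstrass zeta function of this lattice. It is odd, its poles are the lattice points, and $\zeta(t)=1/t+O(t^3)$. Translation by a period changes $\zeta$ by an additive constant. Let $d\geq2$, let $C^d_\circ\subset C^d$ be the set of $d$-tuples of distinct points, and put
$$Z=\Big\{r\in\Yh^d\ \Big|\ \sum_i r_i=0\Big\}.$$
This set is not empty, since it contains tuples of proportional vectors. For $(p,r)\in C^d_\circ\times Z$, choose lifts of the $p_i$ to $\C$ and define
\begin{align*}
\Phi(p,r)&=\sum_{i<j}[r_i,r_j]\,\zeta(p_i-p_j)\\
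&=\sum_{1<i<j}[r_i,r_j]\,\big(\zeta(p_i-p_j)+\zeta(p_1-p_i)-\zeta(p_1-p_j)\big).
\end{align*}
The second expression comes from substituting $r_1=-\sum_{i>1}r_i$. It is periodic in each $p_i$, so $\Phi:C^d_\circ\times Z\to\fg_{-2}$ is a well defined morphism. The first expression shows that $\Phi$ is invariant under the symmetric group $\Sd$. Let
$$M=\{(p,r)\in C^d_\circ\times Z\mid\Phi(p,r)=0\}.$$

\begin{prop}\label{red}
We have $\dim\Mor{d}{X}=\dim M+\dim X$. If $\dim M=c_1(X)d-\dim X$, and if $\Sd$ acts transitively on the irreducible components of $M$ of this dimension, then $\Mor{d}{X}$ is irreducible of dimension $c_1(X)d$.
\end{prop}

\begin{proo}
Let $H\subset\Mor{d}{X}$ be the open set of morphisms $f$ such that $f^*D$ consists of $d$ distinct points, all mapped into $D^\circ$. By Kleiman's transversality theorem \cite{kleiman}, a general $G$-translate of any $f$ lies in $H$. As $G$ is connected, $H$ is dense. Ordering the $d$ points gives an \'etale $\Sd$-cover $\Ht\to H$. Write $f=\exp(v+z)o$ away from these points. By Lemma \ref{pole}, the poles and residues of $v$ define an $\Sd$-equivariant morphism
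$$\rho:\Ht\to C^d_\circ\times\Yh^d.$$

By the same lemma, the fibre of $\rho$ over $(p,r)$ is the set of pairs $(v,z)$ of meromorphic functions on $C$ which are holomorphic away from the $p_i$ and satisfy condition (ii) at each $p_i$ with $r=r_i$. Now an elliptic function with prescribed simple poles exists if and only if the residues add up to zero, and it is then unique up to a constant. So $v$ exists if and only if $r\in Z$, and in that case
$$v(x)=b+\sum_jr_j\,\zeta(x-p_j)$$
with $b\in V$ arbitrary. The constant term of $v$ at $p_i$ is $v_i=b+\sum_{j\neq i}r_j\zeta(p_i-p_j)$. The residues prescribed for $z$ therefore add up to
$$\frac12\sum_i[v_i,r_i]=-\Phi(p,r).$$
Hence the image of $\rho$ is $M$, and each non-empty fibre is a single free orbit of $N$. This proves the first assertion.

Every irreducible component of $\Mor{d}{X}$, hence of $\Ht$, has dimension at least $\chi(C,f^*T_X)=c_1(X)d$ (see \cite{mori}). The components of $\Ht$ are stable under $N$, so they are unions of fibres of $\rho$. Under the hypotheses, each of them thus dominates a component of $M$ of maximal dimension, and two of them which dominate the same component are equal. So $\Sd$ permutes them transitively, and $H$ is irreducible.
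\end{proo}

\section{Linear subspaces and elliptic functions}\label{tools}

\subsection{Subspaces contained in $Y$}

Let $\Lambda\subset V$ be a non-zero subspace with $\p(\Lambda)\subset Y$, and let $\Lambda^\perp\subset V^\vee$ be its annihilator. For an $L$-orbit $O\subset V^\vee\setminus\{0\}$, let $\kappa(O)$ be the codimension of $O\cap\Lambda^\perp$ in $O$, with $\kappa(O)=\infty$ if this intersection is empty. For any $\xi\in O$, this is also the codimension in $L$ of the set of elements $l$ such that $\xi$ vanishes on $l\Lambda$.

\begin{prop}\label{sums}
Assume that $L$ has finitely many orbits in $V^\vee\setminus\{0\}$ and that each of them satisfies
\begin{equation}\label{crit}
d\,\kappa(O)>\dim O.
\end{equation}
Then $Z$ is irreducible of dimension $dm-\dim V$.
\end{prop}

\begin{proo}
For $j\geq0$, let $S_j\subset L^d$ be the set of tuples $l$ such that $\sum l_i\Lambda$ has codimension $j$ in $V$. Consider the pairs $(l,\xi)\in L^d\times(V^\vee\setminus\{0\})$ such that $\xi$ vanishes on $\sum l_i\Lambda$. Counting over each orbit, we see from (\ref{crit}) that they form a set of dimension less than $\dim L^d$. For $j>0$, the fibres of this set over $S_j$ have dimension $j$. Hence $\codim S_j>j$ for all $j>0$.

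Let $W=\{(l,x)\in L^d\times\Lambda^d\mid\sum l_ix_i=0\}$. Each component of $W$ has codimension at most $\dim V$ in $L^d\times\Lambda^d$. Over $S_j$, the set $W$ is a vector bundle of rank $d\dim\Lambda-\dim V+j$. For $j>0$ this piece has codimension greater than $\dim V$. So the piece over the open set $S_0$ is dense, and $W$ is irreducible of codimension $\dim V$.

The map $L\times(\Lambda\setminus\{0\})\to\Yh$, $(l,x)\mapsto lx$, is equivariant, so it is onto with fibres of constant dimension. The inverse image of $Z$ under its $d$-th power is an open subset of $W$. Thus $Z$ is irreducible of codimension $\dim V$ in $\Yh^d$.
\end{proo}

\subsection{Linear sections of $Y$}

Define $\nu=\nu(Y)$ as follows.
$$\begin{array}{c|ccccc}
Y & E_7/P_7 & \OP & \G_Q(5,10),\ \G_Q(6,12) & \G(3,6),\ \G_\omega(3,6) & \textrm{all others}\\
\hline
\nu & 5 & 4 & 3 & 2 & 1
\end{array}$$
When $\nu\geq2$, the Picard group of $Y$ is generated by the hyperplane class. When $\nu\geq3$, the variety $Y$ is minuscule and has exactly one Schubert variety in each codimension less than $\nu$. Indeed, $\nu-1$ is then the number of vertices on the path from the marked vertex of its Dynkin diagram to the trivalent one.

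\begin{lemm}\label{section}
A linear subspace of codimension $j$ in $V$ meets $\Yh$ in codimension at least $\min(j,\nu)$.
\end{lemm}

\begin{proo}
We may assume $1\leq j\leq\nu$. The subspaces $E$ for which the assertion fails form a closed $L$-stable subset of a Grassmann variety. If this subset is not empty, it contains a fixed point $E$ of a Borel subgroup of $L$. Then $Y\cap\p(E)$ is a union of Schubert varieties, so it contains one of codimension $j-1$.

To get a contradiction, we check that such a Schubert variety spans a subspace of codimension at most $j-1$. For $j=1$ it is $Y$ itself. For $j=2$ it is a divisor in the hyperplane class, so it lies in only one hyperplane. For $j\geq3$ the points of $Y$ fixed by the maximal torus give a basis of $V$, and our Schubert variety contains all but $j-1$ of them.
\end{proo}

\subsection{The zeros of $\Phi$}

Assume $d\geq5$. Two pairs in $\{1,\dots,d\}$ which intersect are both disjoint from some third pair. Therefore
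\begin{equation}\label{pairs}
\textrm{any two pairs are joined by a chain in which consecutive pairs are disjoint.}
\end{equation}

\begin{lemm}\label{zeta}
Let $X$ be in Table 2 and let $d\geq5$. Fix $r\in Z$ such that $a_{ij}=\omega(r_i,r_j)$ is non-zero for all $i\neq j$. Then $\{p\in C^d_\circ\mid\Phi(p,r)=0\}$ is irreducible of dimension $d-1$.
\end{lemm}

\begin{proo}
The rational function $\varphi=\sum_{i<j}a_{ij}\zeta(p_i-p_j)$ on $C^d$ has a simple pole along each diagonal $\Delta_{ij}=\{p_i=p_j\}$, and no other pole. Its divisor of zeros $\Gamma$ is therefore non-zero and contains no diagonal. We show that $\Gamma$ is irreducible. Fix $q\in C\setminus\{0\}$, and let $x_{ij}\in C^d$ be the point with $p_i=p_j=q$ and all other coordinates $0$.

\smallskip
\emph{Exactly one component of $\Gamma$ passes through $x_{ij}$.} Take $\{i,j\}=\{1,2\}$ and use the translation coordinates $t_1,\dots,t_d$ centred at $x_{12}$. Put
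$$u=t_1-t_2,\qquad R=\prod_{3\leq k<l}(t_k-t_l),\qquad A=R\sum_{3\leq k<l}\frac{a_{kl}}{t_k-t_l}.$$
The polynomials $A$ and $R$ are coprime, homogeneous and independent of $u$, and $\deg A=\deg R-1$. A local equation of $\Gamma$ is
\begin{equation}\label{local}
uR\varphi=a_{12}R+uA+uR\psi
\end{equation}
with $\psi$ holomorphic. Its form of lowest degree is $a_{12}R+uA$, which is linear in $u$ with coprime coefficients and hence irreducible. This proves the claim. Call the component $\Gamma_{ij}$.

\smallskip
\emph{All the $\Gamma_{ij}$ are equal.} For $3\leq k<l$, the function (\ref{local}) vanishes on $\Delta_{12}\cap\Delta_{kl}$. So $\Gamma_{12}$ contains this irreducible variety, and in particular the point $x_{kl}$. Thus $\Gamma_{ij}=\Gamma_{kl}$ for disjoint pairs, and we conclude by (\ref{pairs}).

\smallskip
\emph{Every component $\Gamma'$ of $\Gamma$ contains some $x_{ij}$.} If $\Gamma'$ met no diagonal, the maps $p_i-p_j$ from the projective variety $\Gamma'$ to the affine curve $C\setminus\{0\}$ would all be constant, forcing $\dim\Gamma'\leq1$. So $\Gamma'$ meets some $\Delta_{ij}$, and the intersection has dimension $d-2$. A point lying on only one diagonal is not on $\Gamma$, because $1/\varphi$ is regular there. Hence $\Gamma'$ contains $\Delta_{ij}\cap\Delta_{kl}$ for some other pair $\{k,l\}$. If the two pairs are disjoint, $\Gamma'$ contains $x_{ij}$. Otherwise it contains $x_{st}$ for any pair $\{s,t\}$ disjoint from both.
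\end{proo}

\section{Irreducibility}\label{irred}

We now prove Theorem \ref{main}. Throughout this section $d\geq d_0(X)$.

\subsection{Minuscule spaces and quadrics}

For $X$ in Table 1 we have $\fg_{-2}=0$. So $\dim X=\dim V$ and $M=C^d_\circ\times Z$. By Proposition \ref{red}, it is enough to show that $Z$ is irreducible of dimension $dm-\dim V$. We check (\ref{crit}), using the classical list of $L$-orbits in $V^\vee$, which are classified by their rank (see \cite{RRS}).

\medskip\noindent
\emph{Projective spaces.} Take $\Lambda=V$. Then $\kappa=\infty$.

\medskip\noindent
\emph{Grassmann varieties.} Take $\Lambda=u\otimes\C^{n-k}$. The bilinear forms of rank $j\geq1$ form an orbit of dimension $j(n-j)<jn$. Such a form vanishes on $\Lambda$ when $u$ is in its left kernel, so $\kappa\geq j$. Thus (\ref{crit}) holds for $d\geq n$.

\medskip\noindent
\emph{The varieties $\G_Q(n,2n)$.} Take $\Lambda=u\wedge\C^n$. The alternating forms of rank $j\geq2$ form an orbit of dimension $j\big(n-\frac{j+1}2\big)<j(n-1)$, and again $\kappa\geq j$. Thus (\ref{crit}) holds for $d\geq n-1$.

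\medskip\noindent
\emph{Quadrics.} Take $\Lambda$ isotropic of dimension $k=\lfloor n/2\rfloor$, and identify $V^\vee$ with $V$. The open orbit has dimension $n$ and $\kappa\geq k$. The isotropic orbit has dimension $n-1$ and meets $\Lambda^\perp$ in $\Lambda\setminus\{0\}$, so $\kappa=n-1-k$. Thus (\ref{crit}) holds for $d\geq3$ if $n\geq5$, and for $d\geq4$ if $n=3$.

The case $n=d=3$ is checked directly. Three isotropic vectors of $\C^3$ with sum zero are pairwise orthogonal, hence proportional. So $Z$ is irreducible of dimension $3=dm-\dim V$.

\medskip\noindent
\emph{The two exceptional spaces.} We bound $\kappa$ on the smallest orbit by Lemma \ref{section}, applied to $V^\vee$, whose closed orbit is again isomorphic to $Y$. On the other orbits we use $\kappa(O)\geq\dim O-\dim\Lambda^\perp$.

For $X=\OP$, the variety $Y$ contains a $\p^4$, so we take $\dim\Lambda=5$. The orbits have dimensions $11$ and $16$, with $\kappa\geq3$ and $\kappa\geq5$. Thus (\ref{crit}) holds for $d\geq4$.

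For $X=E_7/P_7$, the variety $Y$ contains a $\p^5$, so we take $\dim\Lambda=6$. The orbits have dimensions $17$, $26$ and $27$, with $\kappa$ at least $4$, $5$ and $6$. Thus (\ref{crit}) holds for $d\geq6$.

\medskip
This proves Theorem \ref{main} for Table 1.

\subsection{Adjoint varieties}

Let $X$ be in Table 2, so that $d\geq6$. Let $Z_{ij}\subset Z$ be the open set where $\omega(r_i,r_j)\neq0$, and let $Z^{\rm iso}$ be the complement of the union of the $Z_{ij}$.

\begin{lemm}\label{iso}
We have $\dim Z^{\rm iso}\leq(d-2)m-2$.
\end{lemm}

\begin{proo}
Let $I_k\subset\Yh^{d-1}$ be the set of tuples $(r_1,\dots,r_{d-1})$ whose span $E$ is isotropic and has $r_1,\dots,r_k$ as a basis. Note that $k\leq m$. After a permutation, a point of $Z^{\rm iso}$ is determined by a point of
$$I'_k=\{r\in I_k\mid r_1+\dots+r_{d-1}\in\Yh\}$$
for some $k$. So we must show that $I'_k$ has codimension at least $m+2$ in $\Yh^{d-1}$.

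Choose the $r_j$ one after the other. For $j\leq k$, the vector $r_j$ lies in $\langle r_1,\dots,r_{j-1}\rangle^\perp$, which has codimension $j-1$. For $j>k$ it lies in $E$, which has codimension at least $m\geq\nu$. Lemma \ref{section} gives
\begin{equation}\label{count}
\codim I_k\ \geq\ \sum_{j=1}^{d-1}\min(j-1,\nu)\ =\ \nu(d-1)-\frac{\nu(\nu+1)}2.
\end{equation}
The right-hand side is at least $m+2$ in the following ranges.
$$\begin{array}{c|cccccc}
X & \G_Q(2,n) & G_2/P_2 & F_4/P_1 & E_6/P_2 & E_7/P_1 & E_8/P_8\\
\hline
m & n-4 & 2 & 7 & 10 & 16 & 28\\
\nu & 1 & 1 & 2 & 2 & 3 & 5\\
d\geq & n & 6 & 7 & 9 & 9 & 10
\end{array}$$

The only case left is $X=\G_Q(2,n)$ with $n\geq8$ and $d=n-1$, that is $m\geq4$ and $d=m+3$. Here (\ref{count}) reads $\codim I_k\geq m+1$. If $I'_k$ has codimension $m+1$, it is dense in a component $I$ of $I_k$ of this codimension. Now $I$ is stable under rescaling each $r_j$ separately. So at every point of $I$, all linear combinations of the $r_j$ lie in $\Yh\cup\{0\}$, that is $\p(E)\subset Y=\p^1\times\Q_{m-2}$. This forces $\dim E\leq\max(2,m/2)\leq m-2$. Since $d-1>k$, the last vector $r_{d-1}$ lies in $E$, which costs two conditions where (\ref{count}) counted one. Hence $\codim I\geq m+2$, a contradiction.
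\end{proo}

\begin{lemm}\label{secant}
If $r,r'\in\Yh$ and $\omega(r,r')\neq0$, then the sum $s=r+r'$ determines the set $\{r,r'\}$.
\end{lemm}

\begin{proo}
Put $a=\omega(r,r')$, $x=\ad r$ and $y=\ad r'$. The operator $[x,y]=a\ad e_-$ commutes with $x$ and $y$, and $x^2e_+=y^2e_+=0$ by (\ref{long}). Hence $xyxe_+=x[x,y]e_+$ and $x^2ye_+=2x[x,y]e_+$, and similarly with $x$ and $y$ exchanged. As $[x,y]e_+=-ah$, we get
$$(\ad s)^3e_+=3(x-y)[x,y]e_+=3a(r'-r),\qquad\omega\big(s,(\ad s)^3e_+\big)=6a^2.$$
So $s$ determines $a$ up to sign, and then $r'-r$ up to sign.
\end{proo}

\begin{prop}\label{Zadj}
The set $Z$ has pure dimension $(d-2)m$, and $\Sd$ acts transitively on its irreducible components. The intersection of all the $Z_{ij}$ is dense in $Z$.
\end{prop}

\begin{proo}
The set $Z$ is defined by $2m$ equations in $\Yh^d$, so each component $Z'$ has dimension at least $(d-2)m$. By Lemma \ref{iso}, it meets some $Z_{ij}$. By Lemma \ref{secant}, the non-empty fibres of the projection $Z_{ij}\to\Yh^{d-2}$ which forgets $r_i$ and $r_j$ are the orbits of the transposition $(ij)$. So every component meeting $Z_{ij}$ has dimension $(d-2)m$ and dominates $\Yh^{d-2}$, and any two such components are equal or exchanged by $(ij)$.

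The form $\omega$ is not identically zero on $\Yh\times\Yh$. Since $Z'$ dominates $\Yh^{d-2}$, it meets $Z_{kl}$ for each pair $\{k,l\}$ disjoint from $\{i,j\}$. By (\ref{pairs}), it meets all the $Z_{kl}$. The three assertions follow.
\end{proo}

To finish the proof, put $\delta=(d-2)m+d-1=c_1(X)d-\dim X$ and consider the projection $M\to Z$.
\begin{itemize}
\item The part of $M$ over $Z^{\rm iso}$ has dimension less than $\delta$, by Lemma \ref{iso}.
\item For $r\notin Z^{\rm iso}$, the function $\Phi(\cdot,r)$ has a pole. It is therefore non-zero, and the fibre has dimension at most $d-1$.
\item Over the dense open set $\bigcap Z_{ij}$, the fibres are irreducible of dimension $d-1$, by Lemma \ref{zeta}.
\end{itemize}
Hence $\dim M=\delta$, and the components of $M$ of dimension $\delta$ correspond bijectively to the components of $Z$. By Proposition \ref{Zadj}, the group $\Sd$ permutes them transitively. Proposition \ref{red} now gives Theorem \ref{main} for Table 2.\hfill$\square$

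\section{Small degrees}\label{sect-small}

It remains to justify the two entries where $d_0(X)>d(X)$. Both counterexamples come from curves lying in planes. Recall from Theorem \ref{main} that $\Mor{d}{\p^2}$ is irreducible of dimension $3d$ for $d\geq2$.

\begin{prop}\label{small}
{\rm(i)} The scheme $\Mor{3}{\OP}$ is irreducible of dimension $38$, whereas $3c_1(\OP)=36$.

{\rm(ii)} The scheme $\Mor{6}{\G_Q(2,7)}$ has the expected dimension $24$, but is reducible.
\end{prop}

\begin{proo}
(i) A line bundle of degree $3$ on $C$ has a three-dimensional space of sections. So the image of a morphism of degree $3$ is a line or a plane cubic. The Cayley plane is an intersection of quadrics, so it contains the plane spanned by any such cubic. Each of its lines also lies in one of its planes. The planes of $\OP$ are parametrised by $E_6/P_4$ (see \cite[Section 4]{LM}), which has dimension $29$. The scheme is therefore irreducible of dimension $29+9=38$.

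(ii) Here $m=3$ and $d=6$. The estimate (\ref{count}) gives $\dim Z^{\rm iso}\leq11$, and Lemma \ref{secant} gives $\dim Z_{ij}\leq12$. Hence $\dim M\leq17$, and the scheme has dimension at most $24$ by Proposition \ref{red}.

Each isotropic subspace $F\subset\C^7$ of dimension $3$ defines a plane $\G(2,F)\subset\G_Q(2,7)$. These subspaces form a projective variety of dimension $6$, and a non-constant morphism to $\G(2,F)$ determines $F$. So the morphisms of degree $6$ which factor through such a plane form a closed subset of dimension $6+18=24$.

This subset is not the whole scheme. Indeed, the isotropic planes containing a fixed isotropic vector form a quadric $\Q_3\subset\G_Q(2,7)$. A triple cover of a smooth conic in this quadric has degree $6$, and the corresponding planes span a subspace of dimension $4$ in $\C^7$.
\end{proo}

\begin{rema}\label{q4}
As in (i), a morphism of degree $3$ from $C$ to $\Q_4$ factors through a plane. The two families of planes of $\Q_4$ give two components of $\Mor{3}{\Q_4}$, each of dimension $12$. So the bound $3$ for quadrics does not extend to $\Q_4$, and the bound $4$ for $\G(2,4)$ is sharp.
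\end{rema}

\end{document}
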